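\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Sharp constants for $C^{1,\omega}$ extensions of $1$-jets]{Sharp constants and martingale formulas for $C^{1,\omega}$ extensions of $1$-jets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Azagra and Mudarra proved that a $1$-jet on a subset of a Hilbert space has a $C^{1,\omega}$ extension when a natural seminorm of the jet is finite, with the seminorm growing by a factor of at most $2$ (or $2^{1-\alpha}$ if $\omega(t)=t^\alpha$). We replace these factors by the best constant $C_\omega$ in the von Bahr--Esseen inequality. For every $\omega$, this is optimal among extensions which, like theirs, keep the Taylor estimates at the given points. For every Banach space $X$ and every concave modulus $\omega$, we then compute exactly the least seminorm of an extension, in terms of pairs of martingales. We show that the best extension constant is equivalent, up to an absolute factor, to a martingale type constant. This characterizes the pairs $(X,\omega)$ for which the Whitney--Glaeser theorem holds. The best constant equals $C_\omega$ for the class $C^{1,\alpha}(\ell_{1+\alpha})$, and it equals $1$ only for $C^{1,1}$ functions on Hilbert spaces.
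\end{abstract}

\maketitle

\section{Introduction and main results}

In what follows $X\neq\{0\}$ is a real Banach space and $\omega:[0,\infty)\to[0,\infty)$ is a \emph{modulus}: a concave nondecreasing function, not identically zero, with $\omega(0)=\omega(0^+)=0$. It may be bounded. We put
$$
\varphi(t)=\int_0^{|t|}\omega(s)\,ds,\qquad \psi(x)=\varphi(\|x\|).
$$
The class $C^{1,\omega}(X)$ consists of the Fr\'echet differentiable $F:X\to\R$ for which
$$
M_\omega(DF):=\sup_{x\ne y}\frac{\|DF(x)-DF(y)\|}{\omega(\|x-y\|)}<\infty .
$$
A \emph{$1$-jet} on a nonempty set $E\subset X$ is a pair $(f,G):E\to\R\times X^*$. We identify it with the family of affine functions $P_y(x)=f(y)+G(y)(x-y)$, $y\in E$. An \emph{extension} of the jet is an $F\in C^{1,\omega}(X)$ with $(F,DF)=(f,G)$ on $E$. As in \cite{AM}, $A(f,G)$ denotes the least $M\in[0,\infty]$ such that
\begin{equation}\label{A}
|P_y(x)-P_z(x)|\le M\big(\psi(x-y)+\psi(x-z)\big)\qquad (x\in X,\ y,z\in E).
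\end{equation}
For a differentiable $F$ on $X$ we write $A(F)=A(F,DF)$. This is the least $M$ such that $|F(x+h)-F(x)-DF(x)h|\le M\psi(h)$ for all $x,h$, and $A(F)\le M_\omega(DF)\le 3A(F)$.

By the theorem of Whitney and Glaeser \cite{Wh,Gl}, a jet on a subset of $\R^n$ has an extension exactly when $A(f,G)<\infty$. For Hilbert spaces and $\omega(t)=t$, Wells \cite{We} and Le Gruyer \cite{LG} obtained extensions with $A(F)=A(f,G)$. Nonlinear moduli were treated by Azagra and Mudarra.

\begin{theorem}[{\cite[Theorems 1.5--1.7]{AM}}]\label{thmAM}
Let $X$ be a Hilbert space, let $\omega$ be increasing and unbounded, and let $M=A(f,G)<\infty$. Then $(f,G)$ has an extension with $A(F)\le 2M$ and $M_\omega(DF)\le (16/\sqrt{15})M$. If $\omega(t)=t^\alpha$, one can have $A(F)\le 2^{1-\alpha}M$.
\end{theorem}

Their extensions lose nothing in the Taylor estimates at the points of $E$:
\begin{equation}\label{pinch}
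|F(x)-P_y(x)|\le A(f,G)\,\psi(x-y)\qquad(x\in X,\ y\in E).
\end{equation}
They also treat spaces with a norm whose modulus of smoothness is of power type $1+\alpha$, provided that $t^\alpha/\omega(t)$ is nondecreasing. Johanis, Kry\v{s}tof and Zaj\'i\v{c}ek \cite{JKZ} gave short proofs of qualitative versions of these results. They showed that for H\"older moduli the hypothesis on the space is necessary, and remarked that the optimal constants were unknown. For convex extensions, the factors $2$ and $2^{1-\alpha}$ reappear in the work of Deck and Mudarra \cite{DM}.

We consider three questions. What is the right constant in Theorem \ref{thmAM}? What is the least value of $A(F)$ for a given jet? For which pairs $(X,\omega)$ does $A(f,G)<\infty$ imply that an extension exists? The answers involve martingales.

\begin{definition}
All our random variables take finitely many values. A \emph{chain} is a sequence $Y=(Y_0,\dots,Y_n)$, $n\ge1$, of $X$-valued random variables with $\Ex(Y_{k+1}\mid Y_0,\dots,Y_k)=Y_k$ for $1\le k<n$. The first step is unrestricted. The \emph{terminal value} and the \emph{cost} of $Y$ are
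$$
Y_\infty=Y_n,\qquad c(Y)=\sum_{k=1}^n\Ex\,\psi(Y_k-Y_{k-1}).
$$
A \emph{martingale} is a chain $S$ with $S_0=0$ and $\Ex S_1=0$.
\end{definition}

Let
\begin{equation}\label{Comega}
C_\omega=\sup_{a,b>0}\frac{\varphi(b)-\varphi(a)+(a+b)\,\omega(a)}{\varphi(a+b)}\in[1,2].
\end{equation}
Pinelis \cite{Pi} identified this number as the best constant in an inequality of von Bahr--Esseen type for real martingales. For $\omega(t)=t^\alpha$ we always write $p=1+\alpha$, and $C_\omega$ becomes
$$
C_\alpha=\max_{0\le a\le1}\big((1-a)^p-a^p+pa^{p-1}\big).
$$
One has $C_\alpha<2^{1-\alpha}$ for all $0<\alpha<1$, and $C_{1/2}=\sqrt{1+1/\sqrt2}=1.3065\ldots$; see \cite[Proposition 1.8]{Pi}.

\begin{theorem}\label{thmH}
Let $X$ be a Hilbert space and $\omega$ any modulus.
\begin{enumerate}
\item Every jet with $M=A(f,G)<\infty$ has an extension which satisfies \eqref{pinch} and
$$
A(F)\le C_\omega M,\qquad M_\omega(DF)\le \frac{32}{\sqrt{63}}\,M .
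$$
With $g=\inf_{y\in E}\,(P_y+M\psi(\cdot-y))$ and $\theta(h)=M\min\{C_\omega\psi(h),4\psi(h/2)\}$, it is given by
\begin{equation}\label{formula}
F(x)=\inf\Big\{\Ex\, g(x+S_\infty)+\sum_k\Ex\,\theta(S_k-S_{k-1}):\ S\text{ a martingale}\Big\}.
\end{equation}
\item For every $\omega$, statement $(1)$ fails if $C_\omega$ is replaced by a smaller number, already for three-point sets $E$.
\item The number $32/\sqrt{63}=4.031\ldots$ cannot be replaced by an absolute constant smaller than $4$, even if \eqref{pinch} is dropped.
\end{enumerate}
\end{theorem}

For comparison, $16/\sqrt{15}=4.131\ldots$. The constant \eqref{Comega} has recently been used by Zoll and Grimmer \cite{ZG} as an upper bound in the convex interpolation problem in $\R^n$, without a claim of optimality.

The next result is a minimal extension theorem with no hypothesis on $X$ or $\omega$. Define
\begin{equation}\label{Astar}
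A^*(f,G)=\sup\frac{\Ex\,P_{Z_0}(Z_\infty)-\Ex\,P_{Y_0}(Y_\infty)}{c(Y)+c(Z)}\qquad(0/0=0).
\end{equation}
Here the supremum is over all pairs of chains $Y,Z$ such that $Y_0,Z_0$ take values in $E$ and $Y_\infty,Z_\infty$ have the same distribution. Deterministic chains with one step give back $A(f,G)$.

\begin{theorem}\label{thmMin}
For any $X$ and $\omega$, a jet has an extension if and only if $A^*(f,G)<\infty$. In that case
$$
\min\{A(F): F\text{ is an extension of }(f,G)\}=A^*(f,G).
$$
\end{theorem}

Let $K(X,\omega)\in[1,\infty]$ be the \emph{best extension constant}: the least $K$ such that every jet with $A(f,G)<\infty$ has an extension with $A(F)\le KA(f,G)$. Condition \eqref{pinch} is not required here. Let $T(X,\omega)\in[1,\infty]$ be the least $T$ such that
$$
\Ex\,\psi(S_\infty)\le T\,c(S)\qquad\text{for every martingale }S\text{ in }X.
$$

\begin{theorem}\label{thmB}
Let $X$ be any Banach space and $\omega$ any modulus.
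\begin{enumerate}
\item Every jet with $A(f,G)<\infty$ has an extension if and only if $T(X,\omega)<\infty$. Moreover,
$$
\tfrac1{1280}\,T(X,\omega)\le K(X,\omega)\le T(X,\omega).
$$
\item If $\omega(t)=t^\alpha$, $0<\alpha\le1$, then $K(\ell_p(X),\omega)=T(\ell_p(X),\omega)=T(X,\omega)$. For every infinite-dimensional space $L_p(\mu)$ we have $K(L_p(\mu),\omega)=C_\alpha$.
\item $K(X,\omega)=1$ if and only if $X$ is a Hilbert space and $\omega$ is linear.
\end{enumerate}
\end{theorem}

For H\"older moduli, the first sentence of (1) also follows from \cite{AM,JKZ} and Pisier's renorming theorem \cite{Ps}. Part (3) says that the theorem of Wells and Le Gruyer is the only one of its kind.

We have not determined $K(X,\omega)$ for every modulus when $X$ is a Hilbert space. In particular, we do not know whether Theorem \ref{thmH}(2) survives without \eqref{pinch} when $\omega(t)=t^\alpha$, $0<\alpha<1$. Our last theorem shows that little can be gained by dropping that condition.

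\begin{theorem}\label{thmL}
Let $X$ be a Hilbert space and $K=K(X,\omega)$, so that $K\le C_\omega\le2$.
\begin{enumerate}
\item $K=2$ if and only if $\inf_{t>0}\omega(2t)/\omega(t)=1$.
\item If $\omega(t)=t^\alpha$, then
$$
\sup_{s\ge3}\frac{\alpha(1+s^\alpha)}{(1+s)\big((1+s)^\alpha-s^\alpha\big)}\le K\le C_\alpha .
$$
\item If $\omega(t)=t^\alpha$, both $K$ and $C_\alpha$ equal $2-\alpha\log(1/\alpha)+O(\alpha)$ as $\alpha\to0$. If $\dim X=\infty$, both equal $1+(\kappa+o(1))(1-\alpha)$ as $\alpha\to1$, where
$$
\kappa=\max_{0<a<1}\big((a^2-2a)\log a-(1-a)^2\log(1-a)-a\big)=0.524\ldots
$$
\end{enumerate}
\end{theorem}

Thus $2$ is the best absolute constant, and it is attained for $\omega(t)=\log(1+t)$. The bound $2^{1-\alpha}$, on the other hand, has the wrong first-order term at both endpoints. For $\alpha=1/2$, taking $s=3$ gives $1.274<K<1.307$ in every dimension, whereas $2^{1-\alpha}=1.414\ldots$.

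Let us comment on the methods. The function $g$ comes from \cite{AM}, and so does the averaging of translates in Lemma \ref{insert}; an insertion theorem of this kind was proved earlier by Kry\v{s}tof \cite{Kr}. We replace the paraconvexity used in those papers by an inequality for all centered random increments, which converts into a Taylor estimate with no loss. Such inequalities were used by Ciosmak \cite{Ci} to describe uniformly smooth functions. Envelopes over martingales and the stopping time argument of Section \ref{secB} are classical tools; see \cite{Bu,Ps}. In the quadratic Euclidean case, a duality involving two martingale transports with a common target is due to Bo{\l}botowski and Bouchitt\'e \cite{BB}.

Section \ref{secT} contains the tools. Theorems \ref{thmH} and \ref{thmMin} are proved in Section \ref{secM}, Theorem \ref{thmB} in Section \ref{secB}, and Theorem \ref{thmL} in Section \ref{secL}.

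\section{Some technical tools}\label{secT}

The function $\varphi$ is convex, and $\varphi(t)\le t\omega(t/2)$ for $t\ge0$. Since $\omega(t)/t$ is nonincreasing, $t\mapsto\varphi(\sqrt t)$ is concave, and so $\varphi(t)/t^2$ is nonincreasing on $(0,\infty)$. Multiplying $\omega$ by a positive constant does not change $C_\omega$, $K$ or $T$. When dealing with these constants for a H\"older modulus, we take $\varphi(t)=|t|^p$. By convexity,
\begin{equation}\label{G0}
A(f,0)=\sup_{y\ne z\in E}\frac{|f(y)-f(z)|}{2\varphi(\|y-z\|/2)} .
\end{equation}

For power functions, the passage from $\R$ to Hilbert spaces with the same constant is due to Pinelis \cite{Pi2}. We need it for all moduli.

\begin{lemma}\label{remainder}
If $X$ is a Hilbert space, then for all $x,h\in X$,
$$
R(x,h):=\psi(x+h)-\psi(x)-D\psi(x)h\le\min\{C_\omega\psi(h),\,4\psi(h/2)\}.
$$
Moreover, $1\le C_\omega\le 2\sup_{t>0}\omega(t)/\omega(2t)$.
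\end{lemma}

\begin{proof}
First let $X=\R$ and, by symmetry, $h>0$. For $s>0$, the difference $\varphi'(x+s)-\varphi'(x)$ is at most $\omega(s)$ unless $x<0<x+s$. In the latter case it equals $\omega(x+s)+\omega(-x)$. So it is always at most $2\omega(s/2)$, and
$$
R(x,h)\le\int_0^h2\omega(s/2)\,ds=4\varphi(h/2).
$$
Also $R(x,h)\le\varphi(h)$ unless $x=-a<0<b=x+h$, in which case $R(x,h)$ is the numerator in \eqref{Comega}. The upper bound on $C_\omega$ follows from the last display, and $C_\omega\ge1$ follows by letting $a\to0$. This settles the case $X=\R$.

In general we may assume $r=\|x\|>0$. With $s=\|x+h\|$,
$$
R(x,h)=\varphi(s)-\varphi(r)-\frac{\omega(r)}{2r}\big(s^2-r^2-\|h\|^2\big).
$$
For fixed $r$ and $s$, this is an affine function of $\|h\|^2\in[(r-s)^2,(r+s)^2]$, while the claimed bound is a concave one. The endpoints correspond to collinear $x$ and $h$, where the inequality has been proved.
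\end{proof}

\begin{lemma}\label{gradient}
Suppose that $|F(x+h)-F(x)-DF(x)h|\le\Theta(\|h\|)$ for all $x,h\in X$. If $y,z,v\in X$ and $k=(y-z)/2$, then
$$
(DF(y)-DF(z))v\le\Theta(\|v+k\|)+\Theta(\|v-k\|).
$$
\end{lemma}

\begin{proof}
At each of the points $\frac{y+z}2\pm v$, the Taylor polynomials of $F$ at $y$ and at $z$ differ by at most the right-hand side. Subtract these two estimates.
\end{proof}

Taking $\Theta=A(F)\varphi$ and $\|v\|=\|y-z\|$, we recover the bound $M_\omega(DF)\le3A(F)$ of \cite{AM}.

\begin{definition}
Let $\theta:X\to[0,\infty)$ be bounded on bounded sets, with $\theta(0)=0$ and $\theta(h)=o(\|h\|)$ as $h\to0$. A function $u:X\to\R$ is \emph{$\theta$-convex} if
$$
u(x)\le\Ex\,u(x+d)+\Ex\,\theta(d)
$$
for every $x\in X$ and every random vector $d$ with $\Ex d=0$. It is \emph{$\theta$-concave} if $-u$ is $\theta$-convex. For any $w:X\to\R$ we put
$$
w_\theta(x)=\inf\Big\{\Ex\,w(x+S_\infty)+\sum_k\Ex\,\theta(S_k-S_{k-1}):\ S\text{ a martingale}\Big\}.
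$$
\end{definition}

The class of $\theta$-convex functions is stable under translations, convex combinations, addition of affine functions, and suprema which are finite everywhere.

\begin{lemma}\label{envelope}
\begin{enumerate}
\item Let $u$ be bounded on bounded sets. Then $u$ is $\theta$-convex if and only if for each $x$ there is $\xi\in X^*$ with $u(x+h)\ge u(x)+\xi(h)-\theta(h)$ for all $h$.
\item Every $\theta$-convex minorant of $w$ lies below $w_\theta$. If $w_\theta$ is finite everywhere, it is itself a $\theta$-convex minorant of $w$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Sufficiency follows by taking expectations. Conversely, fix $x$ and let $\rho(h)=u(x+h)-u(x)+\theta(h)$. Its convex envelope $\hat\rho(h)=\inf\{\Ex\rho(d):\Ex d=h\}$ satisfies $\hat\rho(0)=0$, and hence $-\rho(-h)\le\hat\rho(h)\le\rho(h)$. Being convex and locally bounded, $\hat\rho$ has a subgradient $\xi\in X^*$ at $0$. Then $\xi\le\rho$.

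(2) For the first claim, apply $\theta$-convexity at each step of $S$. The zero martingale gives $w_\theta\le w$. Given $x$ and $d$ with $\Ex d=0$, form the martingale whose first step is $d$ and which continues with an almost optimal martingale for the point $x+d$. This gives $w_\theta(x)\le\Ex\,w_\theta(x+d)+\Ex\,\theta(d)$.
\end{proof}

\begin{lemma}\label{insert}
Let $u\le v$ be bounded on bounded sets, with $u$ $\theta$-convex and $v$ $\theta$-concave. Then $F=v_\theta$ is Fr\'echet differentiable, $u\le F\le v$, and
$$
|F(x+h)-F(x)-DF(x)h|\le\theta(h)\qquad(x,h\in X).
$$
\end{lemma}

\begin{proof}
By Lemma \ref{envelope}(2), $F$ is the largest $\theta$-convex minorant of $v$, and $u\le F\le v$. Let $\Ex d=0$. The function $x\mapsto\Ex F(x+d)-\Ex\,\theta(d)$ is $\theta$-convex, and it is at most $\Ex\,v(x+d)-\Ex\,\theta(d)\le v(x)$. Hence it lies below $F$, which means that $F$ is $\theta$-concave. By Lemma \ref{envelope}(1), for each $x$ there are $\xi^\pm\in X^*$ with
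$$
\xi^-(h)-\theta(h)\le F(x+h)-F(x)\le\xi^+(h)+\theta(h)\qquad(h\in X).
$$
Since $\theta(h)=o(\|h\|)$, we get $\xi^-=\xi^+=DF(x)$.
\end{proof}

Finally, suppose that $\pi$ is a norm-one projection of $X$ onto $X_0$. A jet $(P_y)$ in $X_0$ gives a jet $(P_y\circ\pi)$ in $X$ with the same value of $A$, and extensions of the latter restrict to extensions of the former. Hence
\begin{equation}\label{mono}
K(\R,\omega)\le K(X_0,\omega)\le K(X,\omega).
\end{equation}

\section{Proofs of the main results}\label{secM}

For a jet with $M=A(f,G)<\infty$, put
$$
m=\sup_{y\in E}\big(P_y-M\psi(\cdot-y)\big),\qquad g=\inf_{y\in E}\big(P_y+M\psi(\cdot-y)\big).
$$
Inequality \eqref{A} says that $m\le g$. In particular both functions are bounded on bounded sets. Condition \eqref{pinch} says that $m\le F\le g$.

\begin{proof}[\bf Proof of Theorem \ref{thmH}]
(1) By Lemma \ref{remainder}, $M\psi$ is $\theta$-concave. So $g$ is $\theta$-concave and $m$ is $\theta$-convex. By Lemma \ref{insert}, the function $F=g_\theta$ in \eqref{formula} satisfies \eqref{pinch} and $A(F)\le C_\omega M$. By \eqref{pinch}, it extends the jet.

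We may also apply Lemma \ref{gradient} with $\Theta(t)=4M\varphi(t/2)$. Let $\delta=\|y-z\|>0$ and $\|v\|=\frac{\sqrt{63}}2\delta$. By the parallelogram law, the mean of $\|v+k\|^2$ and $\|v-k\|^2$ is $16\delta^2$. As $\Theta(\sqrt{\cdot})$ is concave,
$$
(DF(y)-DF(z))v\le2\Theta(4\delta)=8M\varphi(2\delta)\le16M\delta\,\omega(\delta).
$$
Taking the supremum over such $v$ gives $M_\omega(DF)\le 32M/\sqrt{63}$.

(2) This part works in any Banach space. Fix a unit vector $e$ and $a,b>0$, and consider the jet
\begin{equation}\label{three}
E=\{-2ae,\,0,\,2be\},\quad f(-2ae)=2\varphi(a),\quad f(0)=0,\quad f(2be)=2\varphi(b),\quad G=0 .
\end{equation}
By \eqref{G0}, $A(f,0)=1$. Let $F$ be an extension satisfying \eqref{pinch}, and let $u(t)=F(te)$. The point $0$ gives $u\le\varphi$. The other two points give $u(-a)\ge\varphi(a)$ and $u(b)\ge\varphi(b)$. So $u$ touches $\varphi$ from below at $-a$ and at $b$, and $u'(-a)=-\omega(a)$. The Taylor estimate at $-a$, evaluated at $b$, now reads
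$$
\varphi(b)-\varphi(a)+(a+b)\omega(a)\le A(F)\varphi(a+b).
$$
Since $a$ and $b$ are arbitrary, no constant below $C_\omega$ works.

(3) As in \eqref{mono}, it suffices to consider $X=\R$. Let $\omega(t)=t^\alpha$ and $0<\eps<1/3$. On $E=\{0,\eps,1-\eps,1\}$ let $f$ take the values $0,2\eps,2\eps,0$, and let $G$ take the values $1,1,-1,-1$. For $y\ne z$ in $E$ put $\delta=|x-y|+|x-z|\ge\eps$. If $G(y)=G(z)$, then $|P_y(x)-P_z(x)|=\eps\le\delta$. Otherwise $\delta\ge1-2\eps$, and $|P_y(x)-P_z(x)|\le\delta+2\eps\le\delta/(1-2\eps)$. Since $|x-y|^p+|x-z|^p\ge(\eps/2)^\alpha\delta$, we get
$$
A(f,G)\le \frac{p\,(2/\eps)^\alpha}{1-2\eps}.
$$
By the mean value theorem, the derivative of any extension takes the values $2$ and $-2$ in $[0,1]$. So $M_\omega(F')\ge4$. Let $\alpha\to0$ and then $\eps\to0$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thmMin}]
Call a chain $Y$ \emph{admissible} if $Y_0$ takes values in $E$. For such a chain $\Ex P_{Y_0}(Y_\infty)=\Ex P_{Y_0}(Y_1)$. If $F$ is an extension, the Taylor estimate applied at each step gives
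\begin{equation}\label{along}
|\Ex F(Y_\infty)-\Ex P_{Y_0}(Y_\infty)|\le A(F)\,c(Y).
\end{equation}
Hence $A^*(f,G)\le A(F)$.

Conversely, let $N=A^*(f,G)<\infty$. For a finitely supported probability measure $\mu$ on $X$ define
$$
U^+(\mu)=\inf_Y\big(\Ex P_{Y_0}(Y_\infty)+Nc(Y)\big),\qquad
U^-(\mu)=\sup_Y\big(\Ex P_{Y_0}(Y_\infty)-Nc(Y)\big),
$$
where $Y$ runs over the admissible chains whose terminal value has distribution $\mu$. Such chains exist, because the first step is unrestricted. By \eqref{Astar}, $U^-\le U^+$, so both are finite. A random choice between two admissible chains, padded with zero steps to the same length, is again an admissible chain. Therefore $U^+$ is convex and $U^-$ is concave.

Extend $U^\pm$ by positive homogeneity to all finitely supported nonnegative measures. For a finitely supported signed measure $\sigma$ put
$$
q(\sigma)=\inf\{U^+(\sigma+\nu)-U^-(\nu):\ \nu\ge0,\ \sigma+\nu\ge0\}.
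$$
Then $q<\infty$, $q$ is subadditive and positively homogeneous, and $q(0)=0$. Hence $q(\sigma)\ge-q(-\sigma)>-\infty$. By the Hahn--Banach theorem there is a linear functional below $q$. It has the form $\sigma\mapsto\int w\,d\sigma$ for some function $w:X\to\R$. For $\mu\ge0$ we have $q(\mu)\le U^+(\mu)$ and $q(-\mu)\le-U^-(\mu)$, so
$$
U^-(\mu)\le\int w\,d\mu\le U^+(\mu).
$$

Let $y\in E$ and $x\in X$, and let $S$ be a martingale. The admissible chain $(y,x,x+S_1,\dots,x+S_n)$ gives
$$
|\Ex\,w(x+S_\infty)-P_y(x)|\le N\psi(x-y)+Nc(S).
$$
Put $\theta=N\psi$, $u=w_\theta$ and $v=-(-w)_\theta$. It follows that
$$
P_y-N\psi(\cdot-y)\le u\le w\le v\le P_y+N\psi(\cdot-y)\qquad(y\in E).
$$
By Lemma \ref{envelope}(2), $u$ is $\theta$-convex and $v$ is $\theta$-concave. Lemma \ref{insert} provides $F$ between $u$ and $v$ with $A(F)\le N$. By the last display, $F$ extends the jet.
\end{proof}

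\section{The Banach space case}\label{secB}

In this section we prove Theorem \ref{thmB}. If $Y$ is a chain and $\epsilon$ is an independent symmetric random sign, then $\epsilon(Y_k-Y_0)$ is a martingale with the same cost. So, if $T=T(X,\omega)$ is finite,
\begin{equation}\label{chain}
\Ex\,\psi(Y_\infty-Y_0)\le T\,c(Y)\qquad\text{for every chain }Y.
\end{equation}

\begin{proof}[\bf Proof of Theorem \ref{thmB}(1)]
Suppose that $T<\infty$ and $M=A(f,G)<\infty$. For $Y,Z$ as in \eqref{Astar},
$$
\Ex P_{Z_0}(Z_\infty)\le\Ex\,m(Z_\infty)+MTc(Z),\qquad \Ex P_{Y_0}(Y_\infty)\ge\Ex\,g(Y_\infty)-MTc(Y).
$$
Since $m\le g$ and the terminal values have the same distribution, $A^*(f,G)\le TM$. By Theorem \ref{thmMin}, the jet extends and $K\le T$.

For the converse one jet is enough. Fix a unit vector $e$. For $k\in\mathbb Z$ let $B_k$ be the open ball of radius $2^k$ centered at $x_k=3\cdot2^ke$. It lies in the shell $2^{k+1}<\|x\|<2^{k+2}$. Let $E$ consist of the centers $x_k$ and of all points outside $\bigcup_kB_k$. Put $G=0$, $f(x_k)=-\varphi(2^k)$, and $f=0$ at the other points of $E$. If $f(y)<f(z)$, then $y=x_k$ and $z\notin B_k$ for some $k$, and $f(z)-f(y)\le\varphi(2^k)\le4\varphi(2^{k-1})$. So $A(f,0)\le2$ by \eqref{G0}.

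Suppose that this jet has an extension $F$, and let $N=A(F)$. We claim that
\begin{equation}\label{claim}
T\le256(2N+1).
\end{equation}
If $K<\infty$ we can take $N\le2K$, and then $T\le1280K$. So \eqref{claim} will complete the proof.

\emph{Step 1: a weak type estimate.} Let $F_k=F$ on $B_k$ and $F_k=0$ elsewhere. Both $F$ and $DF$ vanish on $\partial B_k\subset E$. Let $Q_y$ be the Taylor polynomial of $F$ at $y$ if $y\in B_k$, and let $Q_y=0$ otherwise. Then
$$
|F_k(x)-Q_y(x)|\le2N\psi(x-y)\qquad(x,y\in X).
$$
This is clear if both points or neither lie in $B_k$. Otherwise pick $b\in[x,y]\cap\partial B_k$. If $x\in B_k$, then $|F(x)|\le N\psi(x-b)$. If $y\in B_k$, then $|Q_y(x)|\le N(\psi(x-y)+\psi(x-b))$. In both cases the estimate follows.

Thus $F_k$ is bounded and $2N\psi$-concave, and $\lambda=\inf F_k\le-\varphi(2^k)$. For $x\in B_k$ and any martingale $D$, we have $F_k(x+D_\infty)=0$ whenever $\|D_\infty\|\ge2^{k+1}$. So
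$$
\varphi(2^k)\,\Prob(\|D_\infty\|\ge2^{k+1})\le\Ex F_k(x+D_\infty)-\lambda\le F_k(x)-\lambda+2Nc(D).
$$
Taking the infimum over $x\in B_k$,
\begin{equation}\label{weak}
\varphi(2^k)\,\Prob(\|D_\infty\|\ge2^{k+1})\le2Nc(D).
\end{equation}

\emph{Step 2: summing over the scales.} Let $S=(S_0,\dots,S_n)$ be a martingale and $d^*=\max_j\|S_j-S_{j-1}\|$. Let $\tau_k$ be the first $j$ with $\|S_j\|\ge2^k$, or $\tau_k=n$ if there is none. The martingales $D^k_j=S_{j\wedge\tau_{k+1}}-S_{j\wedge\tau_k}$ use disjoint sets of steps, so $\sum_kc(D^k)\le c(S)$.

If $\|S_\infty\|\ge2^{k+1}$ and $d^*<2^{k-1}$, then $\|S_{\tau_k}\|<2^k+2^{k-1}$ and $\|S_{\tau_{k+1}}\|\ge2^{k+1}$. Hence $\|D^k_\infty\|\ge2^{k-1}$. By \eqref{weak} with $k-2$ in place of $k$,
$$
\varphi(2^{k-2})\,\Prob(\|S_\infty\|\ge2^{k+1})\le2Nc(D^k)+\varphi(2^{k-2})\,\Prob(d^*\ge2^{k-1}).
$$
Now sum over $k\in\mathbb Z$. The left-hand sides add up to at least $\Ex\,\psi(S_\infty/16)\ge\Ex\,\psi(S_\infty)/256$. Since $\varphi(t/2)\le\varphi(t)/2$, the last terms add up to at most $\Ex\,\varphi(d^*)\le c(S)$. This proves \eqref{claim}.
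\end{proof}

The idea for part (2) is to repeat a martingale $n$ times, in coordinates which depend on the past. Two outcomes then conflict in only one coordinate, and this can be repaired at a cost independent of $n$.

\begin{proof}[\bf Proof of Theorem \ref{thmB}(2)]
Here $\psi=\|\cdot\|^p$. Summing over coordinates gives $T(\ell_p(X),\omega)=T(X,\omega)$. By part (1), it remains to show that $K=K(\ell_p(X),\omega)$ is at least $T(X,\omega)$. We may assume $K<\infty$.

Let $S$ be a martingale in $X$, and let $W$ be the finite set of values of $S_\infty$. For $a\in W$ choose a continuous affine function $t_a\le\|\cdot\|^p$ on $X$ with $t_a(a)=\|a\|^p$. Its linear part has norm $p\|a\|^{p-1}$. By Young's inequality and $p\le2$,
$$
-t_a(v)\le-\|a\|^p+p\|a\|^{p-1}\|v-a\|\le\|v-a\|^p .
$$
Hence
\begin{equation}\label{one}
|t_a(v)|\le\|v\|^p+\|v-a\|^p\qquad(v\in X).
\end{equation}
As $p>1$ and $W$ is finite, there is $R>0$ such that
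\begin{equation}\label{two}
|t_a(v)-t_b(v)|\le\|v-a\|^p+\|v-b\|^p+R^p\qquad(a,b\in W,\ v\in X).
\end{equation}

Fix $n$, and label finitely many coordinates of $\ell_p(X)$ by the words of length at most $n$ in the alphabet $W$. For $u=(u_1,\dots,u_n)\in W^n$ write $u|k=(u_1,\dots,u_k)$. Let $x(u)$ have the entry $u_{k+1}$ in the coordinate $u|k$ for $0\le k<n$, and zeros elsewhere. Let $z(u)$ be obtained from $x(u)$ by placing a vector of norm $R$ in the coordinate $u$. On $E=\{0\}\cup\{z(u):u\in W^n\}$ define a jet by
$$
P_0=0,\qquad P_{z(u)}(x)=\sum_{k=0}^{n-1}t_{u_{k+1}}(x_{u|k}).
$$

We check \eqref{A} with $M=1$, coordinate by coordinate. For the pair $0,z(u)$ this is \eqref{one}. Let $u\neq u'$, and let $k$ be the length of their longest common prefix. The coordinates $u|j$ with $j<k$ contribute nothing to $P_{z(u)}-P_{z(u')}$. The coordinates $u|j$ and $u'|j$ with $k<j<n$ are covered by \eqref{one}. The coordinate $u|k$ produces an excess of at most $R^p$, by \eqref{two}. Each of the coordinates $u$ and $u'$ contributes nothing to the left side of \eqref{A} and at least $2^{1-p}R^p\ge R^p/2$ to the right side. This absorbs the excess.

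So there is an extension with $A(F)\le K$, and
$$
F(x(u))\ge P_{z(u)}(x(u))-KR^p=\sum_{k=1}^n\|u_k\|^p-KR^p .
$$
Run independent copies $S^1,\dots,S^n$ of $S$ one after another, placing $S^{k+1}$ in the coordinate $(S^1_\infty,\dots,S^k_\infty)$. This is a martingale in $\ell_p(X)$ with cost $nc(S)$ and terminal value $x(S^1_\infty,\dots,S^n_\infty)$. By \eqref{along},
$$
n\,\Ex\|S_\infty\|^p-KR^p\le Kn\,c(S).
$$
Letting $n\to\infty$ gives $T(X,\omega)\le K$.

An infinite-dimensional $L_p(\mu)$ contains an isometric copy of $\ell_p$ which is the range of a norm-one projection. Also $T(L_p(\mu),\omega)=T(\R,\omega)$, by integration in $\mu$. By \eqref{mono} and the above, $K(L_p(\mu),\omega)=T(\R,\omega)=:T$. Lemma \ref{remainder}, applied at each step of a martingale, gives $T\le C_\alpha$.

For the reverse inequality let $V(x)=\sup_S\big(\Ex|x+S_\infty|^p-Tc(S)\big)$. By \eqref{chain}, $|x|^p\le V(x)\le T|x|^p$. Since $V$ is even and $p$-homogeneous, $V=\lambda|\cdot|^p$ with $\lambda\ge1$. By Lemma \ref{envelope}, $V$ is $T\psi$-concave, and so $V(x+h)\le V(x)+V'(x)h+T|h|^p$. Hence $\lambda C_\alpha\le T$.
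\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thmB}(3)]
For a Hilbert space and a linear modulus, $T=1$ by orthogonality. Conversely, let $K=1$. An extension with $A(F)=A(f,G)$ satisfies \eqref{pinch}. So the jets \eqref{three} with $a=b$ give
$$
2a\,\omega(a)\le\varphi(2a)=\int_0^a\big(\omega(s)+\omega(2a-s)\big)\,ds .
$$
The integrand is continuous and at most $2\omega(a)$, so $\omega(2a)=2\omega(a)$ for all $a$. As $\omega(t)/t$ is monotone, $\omega$ is linear. Take $\varphi(t)=t^2$.

Let $E=\{0\}\cup\{x:\|x\|=2\}$, with $G=0$, $f(0)=0$, and $f=2$ on the sphere. Then $A(f,0)=1$. An extension with $A(F)=1$ satisfies $F\le\|\cdot\|^2$, and $F(w)\ge2-\|w-2w\|^2=1$ for unit vectors $w$. So $F(w)=1$ and $DF(w)w=2$. For a unit vector $v$, adding the Taylor estimates at $w$ evaluated at $v$ and at $-v$ gives
$$
\|w+v\|^2+\|w-v\|^2\ge4 .
$$
By Schoenberg's theorem \cite{Sch}, a norm which satisfies this inequality for all unit vectors $v,w$ comes from an inner product.
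\end{proof}

\section{Lower bounds in Hilbert spaces}\label{secL}

We now prove Theorem \ref{thmL}. The bound $K\le C_\omega$ is contained in Theorem \ref{thmH}. By \eqref{mono}, lower bounds may be proved on the real line.

\begin{lemma}\label{ode}
Let $u\in C^{1,\omega}(\R)$ with $u(0)=0$ and $A(u)\le K$. Then for $r,s>0$,
$$
\frac{u(-r)}r+\frac{u(s)}s\le K\,\frac{r+s}r\int_s^{s+r}\frac{\varphi(\tau)}{\tau^2}\,d\tau .
$$
\end{lemma}

\begin{proof}
Let $q(\tau)=(u(s-\tau)-u(s))/\tau$. Then $\tau^2q'(\tau)=u(s)-u(s-\tau)-\tau u'(s-\tau)\le K\varphi(\tau)$. Also $q(s+r)-q(s)$ equals $r/(r+s)$ times the left side of the claimed inequality.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thmL}(1)]
If the infimum exceeds $1$, then $C_\omega<2$ by Lemma \ref{remainder}. Otherwise choose $t_j$ with $\omega(2t_j)/\omega(t_j)\to1$, and fix $L\ge2$. By concavity, $\omega(L^2t_j)/\omega(t_j)\to1$.

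Extend the jet \eqref{three} with $a=Lt_j$ and $b=L^2t_j$, and apply Lemma \ref{ode} with $r=2a$, $s=2b$. Since $\varphi(\tau)/\tau^2\le\omega(b)/(2b)$ for $\tau\ge2b$,
$$
2\Big(1-\frac1L\Big)\omega(t_j)\le\frac{\varphi(a)}a+\frac{\varphi(b)}b\le K\Big(1+\frac1L\Big)\omega(L^2t_j).
$$
Let $j\to\infty$ and then $L\to\infty$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thmL}(2)]
We first note that
\begin{equation}\label{elem}
(1+\beta)^p-\beta^p+1-p(1+\beta)\ge0\qquad(0\le\beta\le\tfrac23,\ 1<p\le2).
\end{equation}
The left side is nonincreasing in $\beta$. At $\beta=2/3$ it is a convex function of $p\in[1,2]$ which vanishes at $p=2$. Its derivative there is $\frac{25}9\log\frac53+\frac49\log\frac32-\frac53<0$. This proves \eqref{elem}.

Fix $s\ge3$ and write $x'=-2-x$. On $E=\{s',0',0,s\}$ define a jet by
$$
P_0=0,\qquad P_s(x)=s^p+ps^\alpha(x-s),\qquad P_{\sigma'}(x)=2-P_\sigma(x')\quad(\sigma\in\{0,s\}).
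$$
For $\sigma\in\{0,s\}$ let $g_\sigma=P_\sigma+|\cdot-\sigma|^p$ and $m_\sigma=P_\sigma-|\cdot-\sigma|^p$. These functions have the following properties.
\begin{itemize}
\item[(a)] $m_\sigma(x)\le|x|^p$ for all $x$, and $m_\sigma(x)\le-|x|^p$ for $x\le0$.
\item[(b)] $g_\sigma$ is convex, with minimum $g_\sigma(0)=(2-p)\sigma^p\ge0$.
\item[(c)] $g_\sigma(x)\ge|x|^p$ for $-2\le x\le0$. For $\sigma=s$ this is \eqref{elem} with $\beta=|x|/s$.
\end{itemize}
We check \eqref{A} with $M=1$. For the pairs $0,s$ and $0',s'$ it follows from (a) and (b). For a pair $\sigma,\tau'$ with $\sigma,\tau\in\{0,s\}$ it reads
$$
m_\sigma(x)+m_\tau(x')\le2\le g_\sigma(x)+g_\tau(x').
$$
By symmetry assume $x'\le-1\le x$, so that $|x|\le|x'|$. The first inequality follows from (a). If $x'\ge-2$, then (c) gives $g_\sigma(x)+g_\tau(x')\ge|x|^p+|x'|^p\ge2$. If $x'<-2$, then (b) and (c) give $g_\sigma(x)\ge0$ and $g_\tau(x')\ge g_\tau(-2)\ge2$.

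So there is an extension $u$ with $A(u)\le K$. The function $2-u(x')$ is another one, so we may assume $u(-1)\ge1$. Lemma \ref{ode} with $r=1$ gives
$$
1+s^\alpha\le K(1+s)\,\frac{(1+s)^\alpha-s^\alpha}{\alpha}.\qedhere
$$
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thmL}(3)]
For $\alpha\le1/3$ take $s=1/\alpha$ in part (2), and use $(1+s)^\alpha-s^\alpha\le\alpha s^{\alpha-1}$. In the formula for $C_\alpha$, use $a^\alpha\le\alpha^\alpha+a$, which follows from concavity. We obtain
$$
\frac{1+\alpha^\alpha}{1+\alpha}\le K\le C_\alpha\le1+\alpha+\alpha^\alpha .
$$
This gives the expansion at $0$.

Now let $\dim X=\infty$ and $\eps=1-\alpha\to0$. Differentiation in $p$ gives $C_\alpha=1+\kappa\eps+O(\eps^2)$. Fix $a\in(0,1)$ attaining $\kappa$, and put
$$
t=\frac{1-a}a,\qquad \Gamma=(1-a)^p-a^p+pa^{p-1}=1+\kappa\eps+O(\eps^2).
$$
We must show that $\limsup(\Gamma-K)/\eps\le0$. We will use that $K\le2^\eps\le1+\eps$. With $\ell(r)=r^2\log|r|$ and $\ell(0)=0$, we have $|r|^p=r^2-\eps\ell(r)+O(\eps^2)$ uniformly on bounded sets.

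\emph{Step 1: the jet.} Fix $\rho>0$. Choose orthonormal vectors $e$ and $e_w$, for $w\in\mathbb Q\cap[-1,t]$. Let $E$ consist of $0$ and the points $z_w=we+\rho e_w$. Write $x^\perp=x-\langle x,e\rangle e$ and $Q(x)=\langle x,e\rangle^2-\|x^\perp\|^2$. Define
$$
P_y(x)=Q(x)-Q(x-y)+\eps\lambda_y(x)\qquad(y\in E),
$$
where $\lambda_0=0$ and $\lambda_{z_w}(x)=\gamma\langle x,e_w\rangle-\ell(w)-\ell(\rho)-\rho^2$. The number $\gamma$ will be chosen below, independently of $\eps$.

For $y\ne z$ in $E$, consider the convex function
$$
\Delta(x)=\|x-y\|^p+\|x-z\|^p+P_y(x)-P_z(x)
$$
and the point $x_0=\langle z,e\rangle e+y^\perp$. Uniformly in $y,z$ and $\|x-x_0\|\le1$,
$$
\Delta(x)=2\|x-x_0\|^2+\eps\Lambda(x)+O(\eps^2),
$$
where $\Lambda(x)=\lambda_y(x)-\lambda_z(x)-\ell(\|x-y\|)-\ell(\|x-z\|)$.

If $y=0$, then $\Lambda(x_0)=\rho^2$. If $y\neq0$, then $\Lambda(x_0)$ is $\gamma\rho$ plus a quantity bounded independently of $y,z,\gamma$. So we can fix $\gamma$ such that $\Lambda(x_0)\ge\rho^2$ in all cases. The functions $\Lambda$ are Lipschitz on the balls $\|x-x_0\|\le1$, with a common constant. Hence on these balls
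$$
\Delta(x)\ge2\|x-x_0\|^2-C\eps\|x-x_0\|+\eps\rho^2-C\eps^2,
$$
with $C$ independent of $y,z,\eps$. For small $\eps$ this is positive, and $\Delta\ge1\ge\Delta(x_0)$ on the sphere $\|x-x_0\|=1$. By convexity $\Delta\ge0$ on $X$. Thus $A(f,G)\le1$ for all small $\eps$.

\emph{Step 2: the extension.} Let $F$ be an extension with $A(F)\le K$, and put $D(s)=F(se)-|s|^p$. We have
$$
F(we)\ge P_{z_w}(we)-K\rho^p=|w|^p-(K-1)\rho^p-\eps\rho^2+O(\eps^2).
$$
By continuity, $D\ge-\eta$ on $[-1,t]$, where $\eta=\eps(\rho^p+\rho^2)+O(\eps^2)$. Also $D(s)\le(K-1)|s|^p\le\eps|s|^p$, because $P_0=0$.

Let $0<r\le1$. The points $-r$ and $tr$ are at distance $r/a$. The Taylor remainder of $|\cdot|^p$ at $-r$, evaluated at $tr$, equals $\Gamma(r/a)^p$. That of $s\mapsto F(se)$ is at most $K(r/a)^p$. So $v(r)=D(-r)$ satisfies $D(tr)-v(r)+rv'(r)/a\le(K-\Gamma)(r/a)^p$, and therefore
$$
(r^{-a}v(r))'\le a\eta\,r^{-a-1}-(\Gamma-K)\,a^{1-p}r^{p-a-1}.
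$$
Integrate over $[r_0,1]$, where $0<r_0<1$, and use $v(1)\ge-\eta$ and $v(r_0)\le\eps r_0^p$. This gives
$$
(\Gamma-K)\,a^{1-p}\,\frac{1-r_0^{p-a}}{p-a}\le\eta\,r_0^{-a}+\eps\,r_0^{p-a}.
$$
Consequently
$$
\limsup_{\eps\to0}\frac{\Gamma-K}\eps\le\frac{a(2-a)}{1-r_0^{2-a}}\big(2\rho^2r_0^{-a}+r_0^{2-a}\big).
$$
Letting $\rho\to0$ and then $r_0\to0$ finishes the proof.
\end{proof}

\end{document}
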